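\documentclass[twocolumn,prl,10pt]{revtex4}
\usepackage{amsmath}
\DeclareMathOperator{\sinc}{sinc}
\DeclareMathOperator{\arccot}{arccot}

\begin{document}

\title{A switched microresonator array for crosstalk-free quantum processor readout at the Nyquist limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Frequency-multiplexed superconducting microresonators are normally spaced by several linewidths to limit crosstalk. Tuning the frequency and sensitivity of each detector removes fabrication scatter, but leaves this guard band in place. Here we show that the guard band can be eliminated. The detectors acquire a data-dependent phase while isolated from the line, and then ring down together through a common bus. We give explicit frequencies and couplings for which any number of them emit exactly orthogonal waveforms in a finite time. Within linear coupled-mode theory, we prove that a strictly band-limited receiver separates the detectors with zero crosstalk, and we bound the noise of each channel. Large arrays approach 1~bit/s/Hz with one sensing loop per resonator and 2~bit/s/Hz with two, the maximum for binary readout with interference-free linear outputs. In a 2.5~GHz band previously allotted to 32 detectors, the model supports 219 at the same data rate and a similar linewidth. The results are analytical and assume an ideal switch and linear resonators.
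\end{abstract}

\maketitle

\section{Introduction}

Superconducting microresonators allow many cryogenic devices to share one transmission line. They are used to read out photon detectors,\cite{day} SQUIDs\cite{mates} and qubits.\cite{jerger,heinsoo} When each device must be read quickly, the number on a line is limited by the bandwidth of the electronics.

Whittaker \emph{et al.}\cite{whittaker} removed one source of wasted bandwidth with the frequency and sensitivity tunable resonator (FASTR). Its two DC-SQUIDs independently set the resonance frequency and the response to a quantum flux parametron (QFP) at the end of a shift register. Their array design places 32 detectors of 10~Mbit/s each in 2.5~GHz, or at most 0.128~bit/s/Hz. The same detector and data rate were retained in a later processor generation.\cite{boothby}

Even with perfect tuning, that design spends four linewidths on each detector. A similar spacing is used for transmons,\cite{heinsoo} where frequency crowding is regarded as a major obstacle,\cite{sank} and a 2026 study of SQUID multiplexing budgets 7.5 linewidths or more.\cite{ferreiro} Trained discriminators reduce crosstalk after the fact,\cite{lienhard} and hybrid modulation has been proposed to narrow the gap to the information-theoretic limit.\cite{irwin} We know of no microresonator readout that has been shown to fill its band without crosstalk.

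Here we construct one. For any $N$ and $T$ we specify a bank of $N$ coupled modes that is read in a time $T$ by a receiver of bandwidth exactly $N/T$. The output for each detector is independent of the data at every other detector. In the absence of intrinsic loss, all but $O(\sqrt N)$ of the channels approach the signal-to-noise ratio (SNR) they would have alone with unlimited bandwidth. The data rate approaches an upper bound that holds for arbitrary detector physics.

Several ingredients are known. Loading a resonator, letting it acquire a phase in isolation and then releasing it is the single-qubit protocol of Sete \emph{et al.}\cite{sete} Impedance-matched combs were developed as quantum memories.\cite{afc} Perminov and Moiseev optimized few-resonator combs on a common cavity to approximate a delay line, and proposed switching them while that cavity is empty.\cite{perminov} Four-resonator memories have been built with SQUID tuning\cite{bao} and with a switch.\cite{matanin} The orthogonality of the free responses of a lossless network over an infinite time is standard in systems theory,\cite{heuberger} and overlapping orthogonal channels are standard in communications.\cite{chang} Our contributions are a finite array with exact finite-time orthogonality, its band-limited receiver and noise bound, and the resulting readout.

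We first discuss the limits on any such readout. We then characterize the array, derive its noise, and apply the result to the processor of Ref.~\onlinecite{whittaker}.

\section{Readout constraints of a shared transmission line}

In a conventional array the data shift the resonances while they are being probed. For lossless notch resonators attached at one point of the line, $1/S_{21}=1+\sum_l(2iQ_rx_l)^{-1}$, where $x_l$ is the fractional detuning of resonator $l$. Suppose the spacing is $r$ linewidths and each bit moves its resonance by one linewidth. In a long array, the total swing of $1/S_{21}$ due to the other detectors, relative to the wanted swing, is
\begin{equation}
2\sum_{n\ge1}\frac{1}{4n^2r^2-1}=1-\frac{\pi}{2r}\cot\frac{\pi}{2r}.
\end{equation}
This is 5\% at $r=4$, 36\% at $r=\pi/2$ and 100\% at $r=1$, before transients are counted.

A more basic constraint comes from the receiver. Suppose $M$ streams each deliver one independent, unbiased bit $s_l^{(n)}=\pm1$ per period $P$, in steady operation. Output $k$ in period $n$ is the real part of a linear filter of the received envelope $y(t)$. The filter response $W_k(\omega)$ is square integrable and confined to a band of width $B$. We call the outputs interference-free if each is correlated with its own bit and with no other. In that case
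\begin{equation}\label{limit}
M/P\le 2B .
\end{equation}

This is a form of the generalized Nyquist criterion,\cite{shnidman} and it does not require $y$ to be linear in the bits. To derive it, take $P=2\pi$. Let $V_l(\omega)$ be the spectrum of the mean response $\langle s_l^{(0)}y(t)\rangle$, assumed to have finite energy, and put
\begin{equation*}
C_{kl}(\theta)=\sum_m W_k(m+\theta)V_l(m+\theta),\qquad |\theta|<\tfrac12 .
\end{equation*}
With the gains normalized, interference-free operation means $\mathrm{Re}\int C_{kl}\,e^{-2\pi in\theta}d\theta=\delta_{kl}\delta_{n0}$ for all integers $n$. Hence $C(\theta)+C^*(-\theta)$ is twice the $M\times M$ identity for almost every $\theta$. The rank of $C(\theta)$ is at most the number $\nu(\theta)$ of points $m+\theta$ in the band, so $M\le\nu(\theta)+\nu(-\theta)$. Since $\int\nu\,d\theta=BP$, Eq.~\ref{limit} follows.

To approach this limit we keep the data from acting on a resonator while it is connected to the line. The shift register of Ref.~\onlinecite{whittaker} is well suited to this. It has a three-phase clock with a period of about 100~ns, and its last QFP is latched for about a third of that time. We divide the detectors among three identical banks whose registers end on different clock phases. A three-way switch connects each bank for a slot of length $T$ and then holds it in isolation for $2T$.

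Our model makes four assumptions. The resonators are linear, with a common intrinsic amplitude decay rate $\epsilon$. The switch acts instantaneously and isolates the held resonators from the line and from one another. Data flux reaches a detector only during its hold. The amplifier adds white Gaussian noise of temperature $T_N$. We return to these assumptions below.

\section{Characterization of a resonator bank}

A bank has one bus mode $a_0$, coupled to the line at the energy decay rate $K$, and $N-1$ resonators $a_j$ coupled to the bus. We normalize $|a_j|^2$ to energy. With incident wave $f$ and outgoing wave $y$, separated by a circulator,
\begin{equation}\label{eom}
\dot a=-iHa-\epsilon a+\sqrt K\,e_0f,\qquad y=\sqrt K\,a_0-f .
\end{equation}
Here $e_0$ is the unit vector of the bus. The nonzero elements of $H$ are $H_{00}=\omega_0-iK/2$, $H_{jj}=\omega_j$ and $H_{0j}=H_{j0}=g_j$. We use units in which $T=2\pi$, and a rotating frame in which the receiver band is $\frac12<\omega<N+\frac12$. In ordinary units its width is $B=N/T$.

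The design rule is to give the \emph{complex poles of the coupled bank} uniform spacing and equal damping, as for $N$ consecutive modes of a Fabry--P\'erot cavity. Choose a damping $\gamma>0$ and define
\begin{align}
p(z)&=\prod_{k=1}^N(z-k+i\gamma),\nonumber\\
\phi(\omega)&=\arg p(\omega)=\sum_{k=1}^N\arccot\frac{\omega-k}{\gamma},\\
\tau(\omega)&=-2\phi'(\omega)=\sum_{k=1}^N\frac{2\gamma}{(\omega-k)^2+\gamma^2}.\nonumber
\end{align}
The phase $\phi$ falls monotonically from $N\pi$ to 0. The bank parameters are
\begin{equation}\label{design}
\begin{gathered}
K=2N\gamma,\qquad \omega_0=\tfrac12(N+1),\\
\phi(\omega_j)=j\pi,\qquad g_j=\sqrt{K/\tau(\omega_j)},
\end{gathered}
\end{equation}
for $j=1,\dots,N-1$.

To verify that these give the intended poles, write $p=p_1+ip_2$ with $p_1$ and $p_2$ real polynomials. The polynomial $p_2$ has degree $N-1$ and leading coefficient $N\gamma$, and it vanishes at each $\omega_j$. Thus $p_2=(K/2)\prod_{j\ge1}(z-\omega_j)$. On the real axis $p_1/p_2=\cot\phi$, whose residue at $\omega_j$ is $-2/\tau(\omega_j)$. It follows that
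\begin{equation}
\frac K2\frac{p_1}{p_2}=z-\omega_0-\sum_{j\ge1}\frac{g_j^2}{z-\omega_j},
\end{equation}
where the constant is fixed by symmetry about the band center. Adding $iK/2$ and multiplying by $\prod_{j\ge1}(z-\omega_j)$ gives $p(z)=\det(z-H)$.

The eigenvalues $k-i\gamma$ are distinct, so $H$ is diagonalizable. Each of them gives the same value of $e^{-i(k-i\gamma)T}$, and therefore
\begin{equation}\label{scalar}
e^{-iHT}=\rho\,\mathbf 1,\qquad \rho=e^{-2\pi\gamma}.
\end{equation}
The resonators exchange energy during a slot, but at its end each holds just a fixed fraction of its own initial amplitude. For $\gamma=1/2$ we have $\rho=0.043$, and a lossless bank releases 99.8\% of any initial excitation.

Let $h_j(t)$ be the wave emitted when mode $j$ starts with unit amplitude. For $\epsilon=0$ and $f=0$, Eq.~\ref{eom} gives $d\|a\|^2/dt=-|y|^2$. By Eq.~\ref{scalar}, every initial state $x$ then emits the energy $(1-\rho^2)\|x\|^2$ during the slot. Equating these two quadratic forms in $x$ yields
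\begin{equation}\label{orth}
\int_0^T h_j^*(t)\,h_l(t)\,dt=(1-\rho^2)\,\delta_{jl}.
\end{equation}
The waveforms are exactly orthogonal although the resonances overlap. A single resonator near the center of the bus would have the linewidth $4g_j^2/K=4/\tau(\omega_j)\approx4/T$, so the spacing is about $\pi/2$ linewidths.

Equations~\ref{scalar} and \ref{orth} do not depend on the rotating-wave approximation. Take the real polynomial $\prod_k[(s+\gamma)^2+\nu_k^2]$, where the $\nu_k$ are $N$ consecutive positive multiples of $2\pi/T$. Its roots lie in the left half plane, so the ratio of its even and odd parts is a reactance function.\cite{foster} Multiplied by the line impedance $Z_0$, this ratio has the Foster expansion
\begin{equation}
Z(s)=\frac{Z_0}{K}s+\frac1{sC_b}+\sum_{j=1}^{N-1}\frac{k_js}{s^2+\omega_j^2}
\end{equation}
with positive coefficients. This is the impedance of a series LC bus coupled through mutual inductances $M_j$ to resonators of inductance $L_j$ and frequency $\omega_j$. The correspondence is $k_j=\omega_j^2M_j^2/L_j$, with bus inductance $Z_0/K+\sum_jM_j^2/L_j$.

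The natural frequencies of this circuit solve $Z(s)=-Z_0$ and are exactly $-\gamma\pm i\nu_k$. Its propagator over $T$ is again $\rho\mathbf 1$, and the same energy argument gives orthogonality. Opening the bus loop stops its current and isolates every resonator, so one series switch performs the hold for a whole bank.

\section{FASTR readout of the register state and noise}

A matched filter for $h_j$ needs unlimited bandwidth, and simply removing its out-of-band part would restore crosstalk. We now construct filters confined to the receiver band that separate all detectors in all slots exactly. Intrinsic loss is included.

With the convention $\int y\,e^{i\omega t}dt$, the complete ring-down of a state $x$ has the spectrum $R_x(\omega+i\epsilon)$, where
\begin{equation}
R_x(z)=i\sqrt K\,\big[(z-H)^{-1}x\big]_0 .
\end{equation}
By Cramer's rule, $pR_x$ is a polynomial of degree less than $N$. At $z=\omega_j$, row $j$ of the equation $(z-H)a=x$ reads $-g_ja_0=x_j$. Hence
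\begin{equation}\label{eval}
R_x(\omega_j)=-i\sqrt{\tau(\omega_j)}\;x_j ,
\end{equation}
which involves no other mode. By Eq.~\ref{scalar}, cutting off the ring-down at $T$ only multiplies its spectrum by $E(\omega+i\epsilon)$, where $E(z)=1-\rho e^{2\pi iz}$.

Let slot $n$ begin at $t=nT$ with the connected bank in the state $x^{(n)}$. Consider a record of any finite length, and put $X(\theta)=\sum_ne^{2\pi in\theta}x^{(n)}$. Write each frequency in the band as $m+\theta$, with $m=1,\dots,N$ and $|\theta|\le\frac12$, and set $\xi_m=m+\theta+i\epsilon$. The spectrum of the whole train of ring-downs is
\begin{equation}
Y(m+\theta)=E(\xi_m)\,R_{X(\theta)}(\xi_m).
\end{equation}
For each $\theta$, the band thus supplies $N$ values of a polynomial of degree less than $N$, which determine it. Using the Lagrange polynomials $\ell_m(z)=\prod_{k\ne m}(z-\xi_k)/(\xi_m-\xi_k)$, define
\begin{equation}\label{filter}
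W_j(m+\theta)=\frac{i\,p(\xi_m)\,\ell_m(\omega_j)}{\sqrt{\tau(\omega_j)}\,p(\omega_j)\,E(\xi_m)} .
\end{equation}
Equation~\ref{eval} gives $\sum_mW_j(m+\theta)Y(m+\theta)=X_j(\theta)$, and so
\begin{equation}\label{exact}
\int_{\rm band}W_j(\omega)\,Y(\omega)\,e^{-i\omega nT}d\omega=x_j^{(n)} .
\end{equation}

The same filters provide a band-limited drive. Because $H$ is symmetric, a drive $f$ adds $\int_0^Th_l(T-t)f(t)\,dt$ to $a_l(T)$. In terms of $\tilde W_j(t)=\int_{\rm band}W_je^{i\omega t}d\omega$, Eq.~\ref{exact} states that $\int_0^T\tilde W_j(t-nT)h_l(t)\,dt=\delta_{jl}\delta_{n0}$. The drive $\alpha\tilde W_j(T-t)$ therefore deposits the amplitude $\alpha$ in resonator $j$ at the end of slot 0, and nothing in any other mode or slot.

By superposition, every detector in a bank can be reloaded during the slot in which it is read. The outgoing wave caused by this drive is independent of the data and is subtracted. The bus and any unused resonators receive no load. By Eq.~\ref{scalar} they are empty whenever the switch operates.

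During the hold, the QFP bit $s$ shifts the frequency of its resonator, which accumulates a phase $\chi_j+s\vartheta_j$. The two FASTR controls now have separate tasks. The frequency control sets the idle frequency to $\omega_j$, and the sensitivity control sets $\vartheta_j=\pi/2$. The hold then multiplies the amplitude by $s\lambda$, where $\lambda=-ie^{-i\chi_j-2\epsilon T}$. Successive amplitudes released by one detector obey
\begin{equation}\label{recursion}
x_{\rm new}=s_{\rm new}\,\lambda\,\big(\alpha+\rho e^{-\epsilon T}x_{\rm old}\big).
\end{equation}
Iteration gives $x_{\rm new}=s_{\rm new}\lambda\alpha(1+\zeta)$, where $|\zeta|\le\mu/(1-\mu)$ and $\mu=\rho e^{-3\epsilon T}$. The small factor $\zeta$ depends only on earlier bits of the same detector. Crosstalk is thus zero for every data pattern. Since $s_{\rm new}$ multiplies the whole expression, the outputs $\mathrm{Re}(x/\lambda\alpha)$ are also interference-free in the sense of Eq.~\ref{limit}.

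Exact separation is useful only if it does not amplify the noise. The complex noise added to Eq.~\ref{exact} has the variance $k_BT_NF_j$, where $F_j=2\pi\int_{\rm band}|W_j|^2d\omega$. An isolated lossless resonator measured with unlimited time and bandwidth has $F=1$. For a load energy $U=|\alpha|^2$ and $\mu<1/2$, the amplitude SNR satisfies
\begin{equation}\label{snr}
\mathrm{SNR}_j\ge\frac{1-2\mu}{1-\mu}\,e^{-2\epsilon T}\sqrt{\frac{2U}{k_BT_NF_j}}
\end{equation}
for every data pattern. The bit error probability is $\frac12\mathrm{erfc}(\mathrm{SNR}_j/\sqrt2)$.

The noise factor depends on the distance of the detector from the band edges. Put $u=\omega_j$, $v=N+1-u$ and
\begin{equation*}
D=\frac1{u-1}+\frac1{v-1}.
\end{equation*}
Whenever $u,v\ge5$ and $\gamma D<\pi\tanh\pi\gamma$, we have
\begin{equation}\label{bound}
F_j\le\frac{(1+e^{\epsilon T})^2}{4(1-\rho^2)}\;
\frac{e^{\gamma^2D}\,[1+(1.4+0.16\ln N)D]}{1-\gamma D/(\pi\tanh\pi\gamma)} .
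\end{equation}
The rest of this section proves this bound.

We start from an exact expression. Let $G(z)=\Gamma(z)\Gamma(N+1-z)$ and $\sinc z=\sin(\pi z)/\pi z$. The reflection formula gives $\prod_{k=1}^N(z-k)=(-1)^NG(z)\sin(\pi z)/\pi$, from which
\begin{align*}
|\ell_m(u)|&=|\sinc(u-\xi_m)|\,|G(u-\theta-i\epsilon)|/G(m),\\
|p(z)/E(z)|&=e^{\pi(\gamma+\mathrm{Im}\,z)}\,|G(z+i\gamma)|/2\pi .
\end{align*}
Extending the sum in $\tau$ over all integers gives the Poisson kernel $\tau_\infty(u)=2\pi(1-\rho^2)/|E(u)|^2$. Substitution in Eq.~\ref{filter} yields
\begin{multline}\label{Fexact}
F_j=\frac{e^{2\pi\epsilon}}{1-\rho^2}\frac{\tau_\infty(u)}{\tau(u)}
\int_{-1/2}^{1/2}d\theta\sum_{m=1}^N|\sinc(u-\xi_m)|^2\\
\times\left|\frac{G(\xi_m+i\gamma)\,G(u-\theta-i\epsilon)}{G(m)\,G(u+i\gamma)}\right|^2 .
\end{multline}

The inequality $\sum_{n\ge0}[(u+n)^{-2}+(v+n)^{-2}]\le D$ controls two of these factors. First, it gives $\tau_\infty-\tau\le2\gamma D$. Since $\tau_\infty\ge2\pi\tanh\pi\gamma$, we obtain $\tau/\tau_\infty\ge1-\gamma D/(\pi\tanh\pi\gamma)$. Second, the product formula
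\begin{equation*}
\left|\frac{\Gamma(t)}{\Gamma(t+i\gamma)}\right|^2=\prod_{n\ge0}\left[1+\frac{\gamma^2}{(t+n)^2}\right],\qquad t>0,
\end{equation*}
gives $|G(u)/G(u+i\gamma)|^2\le e^{\gamma^2D}$. It also shows that dropping the imaginary parts of the arguments in the numerator of Eq.~\ref{Fexact} can only increase it.

Now define
\begin{gather*}
\delta_m=m+\theta-u,\qquad
w_m=\frac{|\sinc(\delta_m+i\epsilon)|^2}{\cosh^2\pi\epsilon},\\
r_m(\theta)=\left[\frac{G(m+\theta)\,G(u-\theta)}{G(m)\,G(u)}\right]^2 .
\end{gather*}
Because $e^{2\pi\epsilon}\cosh^2\pi\epsilon=(1+e^{\epsilon T})^2/4$, it remains to show that
\begin{equation}\label{goal}
\int_{-1/2}^{1/2}d\theta\sum_mw_mr_m\le1+(1.4+0.16\ln N)D .
\end{equation}
The weights satisfy $w_m\delta_m^2\le1/\pi^2$. They also satisfy $\sum_mw_m\le1$, since by Parseval's theorem the sum of $|\sinc(\delta_m+i\epsilon)|^2$ over all integers is $\sinh(2\pi\epsilon)/2\pi\epsilon\le\cosh^2\pi\epsilon$.

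Take $\theta\ge0$; reflection about the band center covers $\theta<0$. The function $r_m(\theta)$ is log-convex and $r_m(0)=1$, so $r_m(\theta)\le1+2\theta[r_m(\frac12)-1]$. Put $b_m=N+\frac14-m$ and $c_m=m-u+\frac34=v-b_m$. Watson's inequality,\cite{watson}
\begin{equation*}
t-\tfrac14\le\big[\Gamma(t+\tfrac12)/\Gamma(t)\big]^2\le t,\qquad t>0,
\end{equation*}
then gives
\begin{equation*}
r_m(\tfrac12)\le\frac{mv}{b_m(u-\frac34)}
=1+\left(\frac1{u-\frac34}+\frac1v\right)\frac{c_mv}{b_m}.
\end{equation*}
Terms with $c_m\le0$ do not exceed 1, and $c_mv/b_m=c_m+c_m^2/b_m$. Hence $\sum_mw_mr_m\le1+2\theta D(J_1+J_2)$, where
\begin{equation*}
J_1=\sum_{c_m>0}w_mc_m,\qquad J_2=\sum_{c_m>0}\frac{w_mc_m^2}{b_m}.
\end{equation*}

In both sums $c_m\le\delta_m+\frac34$. The smallest positive $\delta_m$ has $w_m\delta_m\le1/\pi$, and the $n$th one after it has $w_m\delta_m\le1/(\pi^2n)$. Therefore
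\begin{equation*}
J_1\le\frac34+\frac1\pi+\frac{1+\ln N}{\pi^2}.
\end{equation*}
For $J_2$ we use $w_mc_m^2\le2/\pi^2+\frac98w_m$ and $\sum_m1/b_m\le5+\ln N$. As $v\ge5$, the terms with $b_m=\frac14$ and $\frac54$ have $\delta_m\ge4$ and $\delta_m\ge3$, respectively. All others have $b_m\ge\frac94$. It follows that
\begin{equation*}
\sum_m\frac{w_m}{b_m}\le\frac1{4\pi^2}+\frac4{45\pi^2}+\frac49<\frac12,
\end{equation*}
and so $J_2\le2(5+\ln N)/\pi^2+\frac9{16}$. Altogether $J_1+J_2\le2.8+0.32\ln N$. The average of $2|\theta|$ is $\frac12$, which establishes Eq.~\ref{goal} and hence Eq.~\ref{bound}.

\section{Perspective on readout scaling}

We assign data only to resonators with $1+d\le\omega_j\le N-d$, for an integer $d\ge4$. By Eq.~\ref{design}, their number $n_{\rm det}$ is at least the integer part of $\int\tau\,d\omega/2\pi$ over this interval. The function $\tau_\infty$ has period 1 and mean $2\pi$, and $\tau\ge\tau_\infty-2\gamma D$. Thus
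\begin{equation}\label{count}
n_{\rm det}\ge\left\lfloor N-1-2d-\frac{2\gamma}\pi\ln\frac{N-1-d}{d}\right\rfloor .
\end{equation}
Each of these detectors has $D\le1/d+1/(N-1-d)$. The line carries $n_{\rm det}$ bits per slot, or $n_{\rm det}/N$ bit/s/Hz.

For fixed $\gamma$ and $d=\lceil\sqrt N\rceil$, Eqs.~\ref{bound} and \ref{count} give
\begin{equation}
\frac{n_{\rm det}}N=1-O(N^{-1/2}),\quad
F_j\le\frac{1+O(N^{-1/2}\ln N)}{1-\rho^2}
\end{equation}
for a lossless bank. The limiting noise factor is that of the unrestricted matched filter in Eq.~\ref{orth}, and is 0.008~dB at $\gamma=1/2$. Table~\ref{scaling} lists finite sizes.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}\hline
$N$ & $d$ & $n_{\rm det}$ & $F_j$ & \multicolumn{2}{c|}{bit/s/Hz}\\
 & & at least & at most & one loop & two loops\\ \hline
83 & 4 & 73 & 1.75 & 0.879 & 1.75\\ \hline
250 & 10 & 227 & 1.30 & 0.908 & 1.81\\ \hline
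1000 & 25 & 947 & 1.13 & 0.947 & 1.89\\ \hline
10000 & 100 & 9797 & 1.04 & 0.979 & 1.95\\ \hline
\end{tabular}
\caption{Detectors per bank, worst-channel noise factor and spectral efficiency from Eqs.~\ref{bound} and \ref{count}, for $\gamma=1/2$. Intrinsic loss multiplies the bound on $F_j$ by $(1+e^{\epsilon T})^2/4$, so longer slots need a higher $Q_i$. The design of Ref.~\onlinecite{whittaker} gives at most 0.128~bit/s/Hz, and the limit of Eq.~\ref{limit} is 2.}\label{scaling}
\end{table}

The remaining factor of two in Eq.~\ref{limit} is the unused quadrature. It is recovered by giving each resonator a second, separately biased sensing loop, coupled to a second bit $s'$ and tuned to a phase of $\pm\pi/4$. Taking the two small frequency shifts to add, the data-dependent factor in the hold becomes
\begin{equation}
e^{-i(s\pi/2+s'\pi/4)}=-(ss'+is)/\sqrt2 .
\end{equation}
The quadratures carry the independent bits $s$ and $ss'$, whose product returns $s'$. The filters and noise factors are unchanged. Equation~\ref{snr} applies with $U$ equal to the energy per bit and its first factor replaced by $1-\sqrt2\mu/(1-\mu)$. The rate then tends to $2B$, so Eq.~\ref{limit} is asymptotically attained. Multilevel signaling or joint nonlinear decoding falls outside that bound.

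For the processor of Ref.~\onlinecite{whittaker}, $T=33.3$~ns and $N=83$ occupy 2.49~GHz. Three banks provide at least 219 detectors at 10~Mbit/s each, 6.8 times the original 32. A factor of 3 comes from interleaving the banks, which could also benefit a tone-based readout. The remaining factor of 2.3 comes from closer packing. Two sensing loops raise the total to 438 streams, or 88\% of the limit.

The detector requirements are close to those of the published prototype. The linewidth is about 19~MHz. A 35~ns latch needs a 14~MHz splitting between the two QFP states, compared with the roughly 21~MHz reported. At 6~GHz with $Z_0=50~\Omega$ and $L_j=350$~pH, the mutual inductances are near 40~pH and the bus inductance is near 3.5~nH.

The measured $Q_i\approx6000$ gives $\epsilon T=0.105$ at 6~GHz. Equation~\ref{bound} then gives $F_j<1.3$ at the band center and $F_j<1.95$ for every detector. By Eq.~\ref{snr}, $U=40\,k_BT_N$ ensures an SNR of 5 and an error probability below $10^{-6}$. For the reported $T_N=7.9$~K this is $4.4\times10^{-21}$~J. For comparison, the resonant stored energy $2Q_r^2P_g/Q_c\omega$ of the prototype is about $3.5\times10^{-21}$~J at its lowest recommended drive, $P_g=-96$~dBm.

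Static errors can be bounded for a lossless bank read with calibrated wideband matched filters. Let $\Phi$ be its actual propagator over a slot and $\sigma=\|\Phi\|$. Energy conservation makes the overlap matrix in Eq.~\ref{orth} equal to $\mathbf 1-\Phi^\dagger\Phi$. It therefore differs from the identity by at most $\sigma^2$, while at most a fraction $\sigma$ of the amplitude, in norm, survives into the next cycle. Frequency errors up to $\delta\omega$ give $\|\Phi-\rho\mathbf 1\|\le\delta\omega\,T$, because both evolutions are contractions. The 100~kHz precision reported for SQUID-tuned resonators\cite{bao} gives $\sigma<0.065$ and $\sigma^2<0.5\%$.

Coupling errors, which the SQUIDs cannot trim, are covered by a measurable criterion. Provided no mode is decoupled from the line, every state rings down into a wave of equal energy, and can be loaded by a wave of equal energy. Thus $\sigma$ is the norm of the map from waves incident at $t<0$ to waves leaving at $t>T$. This map is a truncation of the reflection coefficient $S(\omega)$, so $\sigma\le\rho+\sup_\omega|S-S_{\rm design}|$.

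Several practical questions remain open. We have not extended these tolerance bounds to the band-limited filters, which must also be truncated in a real receiver. The bus must be compact enough to act as a lumped element. The switch needs control lines much faster than the 30~MHz register clock, and any leakage through it or through unlatched QFPs will add crosstalk. Dielectric loss is neither uniform nor independent of power.

The Josephson nonlinearity also lies outside the model. Scaling the shift measured on the prototype to the energy above gives about 2~MHz, or 0.4~rad per slot, which is not negligible. This phase is proportional to $T_N$. A parametric preamplifier\cite{eom} giving $T_N=0.8$~K would reduce it to about 0.04~rad, and we expect that such an amplifier, or a more linear resonator, would be needed to approach the calculated performance.

\section{Conclusion}

We have shown that a tunable microresonator array does not need guard bands between its detectors. When the poles of a bank are equally spaced and equally damped, its resonators release their contents into orthogonal waveforms within one slot. Frequency tuning sets the required resonances, and sensitivity tuning converts each bit into the sign of a stored amplitude. In the linear model, explicit band-limited filters recover every amplitude with zero crosstalk and a bounded noise factor. Large arrays approach the highest rate possible for interference-free binary readout. For an existing processor specification, the model gives nearly seven times as many detectors in the same band, a prediction that remains to be tested experimentally.

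\end{document}
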